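\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\GTop}{G\text{-}\mathbf{Top}_*}
\newcommand{\C}{\mathscr C}
\newcommand{\T}{\mathscr T}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\E}{\mathscr E}
\newcommand{\Loc}{\mathscr L}
\newcommand{\Fam}{\mathscr P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\lra}{\longrightarrow}

\title{\normalsize\bf EQUIVARIANT RIGIDITY AT THE PRIME 2 \\ VIA STEENROD SQUARES}
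\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Patchkoria's theorem that, for a finite group $G$, the $2$-local genuine $G$-equivariant stable homotopy category has only one equivariant model. The proof rests on two observations: an exact functor preserves iterated cones of multiplication by $2$, and these cones detect all generators of the Steenrod algebra. It needs neither the Hopf invariant one theorem nor Toda brackets, and it does not assume non-equivariant rigidity. It also shows that the hypotheses of cofibrant generation, properness and compatibility with transfers can be dropped.
\end{abstract}

\section{Introduction}
\setcounter{subsection}{1}

The homotopy category of a stable model category is triangulated, and in general it remembers only a small part of the model. Spectra are an exception. Schwede proved, first at the prime $2$ \cite{Sch01} and later integrally \cite{Sch07}, that the triangulated stable homotopy category determines its model up to Quillen equivalence. Roitzheim obtained the same conclusion for $K$-local spectra at the prime $2$ \cite{Roi07}. Patchkoria \cite{Pat16} extended Schwede's $2$-local theorem to genuine $G$-spectra for every finite group $G$, and a $v_1$-local equivariant version is due to Patchkoria and Roitzheim \cite{PR20}. The purpose of this paper is to give a simpler proof of Patchkoria's theorem.

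Let $\GTop$ be the category of pointed $G$-spaces. A \emph{$\GTop$-model category} is a model category which is enriched, tensored and cotensored over $\GTop$ and satisfies the pushout-product axiom. Following \cite{Pat16}, we call it a \emph{$G$-equivariant stable model category} if $(S^V\wedge-,\Omega^V)$ is a Quillen equivalence for all finite dimensional orthogonal $G$-representations $V$. A \emph{$\GTop$-Quillen equivalence} is an enriched adjunction whose underlying adjunction is a Quillen equivalence. We write $\Sp^O_{G,(2)}$ for orthogonal $G$-spectra on a complete universe, with the usual cofibrations and with the maps inducing isomorphisms on all $\pi^H_*(-)\otimes\Z_{(2)}$ as weak equivalences.

\begin{theo}\label{main}
Let $G$ be a finite group, $\C$ a $G$-equivariant stable model category, and
$$\Psi\colon\Ho(\Sp^O_{G,(2)})\lra\Ho(\C)$$
an equivalence of triangulated categories. Assume that there are isomorphisms
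$$\Psi(\Sigma^\infty_+G/H)\cong G/H_+\wedge^{\mathbf L}\Psi(\Sph),\qquad H\le G,$$
natural with respect to restrictions and conjugations, that is, with respect to $G$-maps between orbits. Then $\C$ and $\Sp^O_{G,(2)}$ are connected by a zigzag of two $\GTop$-Quillen equivalences.
\end{theo}

This contains \cite[Theorem 1.1.1]{Pat16}, where it is assumed in addition that $\C$ is cofibrantly generated and proper and that the isomorphisms are natural for transfers.

As in \cite{Sch01} and \cite{Pat16}, the proof has a categorical part, which produces an exact endofunctor $F$ fixing the orbits, and a computational part, which shows that $F$ is an equivalence. In \cite{Pat16} the first part replaces $\C$ by a model category of orthogonal $G$-spectra internal to $\C$. The second part studies $F$ on stable homotopy groups. For free $G$-spectra it adapts Schwede's argument, which combines a factorization lemma for maps of higher Adams filtration, the Hopf invariant one theorem \cite{Ada60}, and separate calculations for $\eta$, $\nu$ and $\sigma$. It then reduces to endomorphisms of orbits, constructs a short exact sequence for them, and proceeds by induction on subgroups.

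Here the first part is done by mapping $G$-prespectra directly to $\C$. For the second part we study the right adjoint $U$ of $F$ on cohomology operations. When $G$ is trivial, the idea is as follows. The functor $U$ preserves homotopy groups, so it fixes $H\FF_2$ and induces an endomorphism of the Steenrod algebra. The smash powers of the mod $2$ Moore spectrum are iterated cones of multiplication by $2$, so $F$ fixes them. Consequently the kernel of the endomorphism acts trivially on their cohomology. By the Cartan formula the kernel then consists of decomposables, which forces it to be zero. Postnikov approximation now shows that $F$ is an equivalence. For general $G$ one replaces $H\FF_2$ by the $G$-spectra representing the mod $2$ cohomology of geometric fixed points. These again have homotopy only in degree zero, and the same argument applies.

Several ingredients come from earlier work. The reduction to an endofunctor is Schwede's \cite{Sch01}. The use of geometric fixed points, of induced classifying spaces for proper subgroups, and of finiteness to pass between injectivity and surjectivity follows \cite{Pat16}. Our Quillen functor is an equivariant form of the desuspension construction of Schwede and Shipley \cite{SS02}. The calculation in Lemma \ref{moore} is classical. Its case $n=2$ is the usual proof that the identity of the Moore spectrum does not have order $2$ (see \cite{Sch10}), a fact on which the earlier proofs rely. What we add is the passage to the right adjoint and the use of all smash powers at once.

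The prime $2$ is essential in Lemma \ref{moore}. At an odd prime the smash powers of the Moore spectrum split into shifted Moore spectra and detect no reduced powers. We make no claim about the integral statement conjectured in \cite{Pat16}.

Section \ref{prel} lists the standard results that we use. Section \ref{cat} reduces Theorem \ref{main} to a statement about endofunctors. Section \ref{em} contains the argument with Steenrod squares, and Section \ref{end} finishes the proof.

\section{Preliminaries}\label{prel}

Throughout, $G$ is a finite group and spaces are compactly generated weak Hausdorff. Weak equivalences and fibrations of $G$-spaces are detected on the fixed points of all subgroups.

\subsection{Model categories}\label{modcat}

An adjunction between model categories is a Quillen adjunction as soon as the right adjoint preserves acyclic fibrations and fibrations between fibrant objects \cite[A.2]{Dug01}. The derived functors of a Quillen adjunction between stable model categories are exact \cite[6.4, 7.1]{Hov99}.

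A left proper cellular model category has a left Bousfield localization at any set $S$ of maps. The cofibrations are unchanged, and the fibrant objects are the $S$-local ones \cite[4.1.1]{Hir03}. A map between $S$-local objects is a fibration after localization if and only if it was one before \cite[3.3.16]{Hir03}. A Quillen equivalence remains one if its source is localized at $S$ and its target at the derived image of $S$ \cite[3.3.20]{Hir03}.

\subsection{$G$-prespectra}\label{pre}

Let $\rho$ be the regular representation, and filter the complete universe $\bigoplus_{n\ge1}\rho$ by the sums $n\rho$ of the first $n$ summands. An \emph{indexing space} is a finite dimensional $G$-invariant subspace of this universe. For $V\subset W$ we denote the orthogonal complement by $W-V$. A \emph{$G$-prespectrum} $Z$ consists of pointed $G$-spaces $Z(V)$, one for each indexing space, and unital, transitive $G$-maps $S^{W-V}\wedge Z(V)\to Z(W)$. We write $\Pre_G$ for the resulting category, $\Sigma^\infty_V$ for the left adjoint of evaluation at $V$, and $\Sigma^\infty=\Sigma^\infty_0$.

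We use the following results of Mandell and May \cite[III.2, III.4]{MM02}. Both $\Pre_G$ and the category $\Sp^O_G$ of orthogonal $G$-spectra are proper, cofibrantly generated, stable $\GTop$-model categories, whose weak equivalences are the maps inducing isomorphisms on all $\pi_*^H$. The acyclic fibrations are the levelwise acyclic fibrations. An object $Z$ is fibrant if and only if all maps $Z(V)\to\Omega^{W-V}Z(W)$ are weak equivalences, and a levelwise fibration between fibrant objects is a fibration. The forgetful functor has an enriched left adjoint
$$\PP\colon\Pre_G\lra\Sp^O_G,$$
which is a left Quillen equivalence \cite[III.4.16]{MM02}. By adjunction, $\PP$ commutes with the functors $\Sigma^\infty_V$.

Both model structures are cellular. Indeed, cofibrations are levelwise closed inclusions, and the sources and targets of the generating cofibrations and acyclic cofibrations are finite colimits of objects $\Sigma^\infty_VA$ with $A$ compact.

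\subsection{The equivariant stable homotopy category}\label{hosp}

Put $\T=\Ho(\Sp^O_{G,(2)})$. We write $[X,Y]^n=[X,\Sigma^nY]$ for graded morphisms. In $\T$ we denote a pointed $G$-CW complex and its suspension spectrum by the same letter, and we regard ordinary spectra as $G$-spectra by inflation. Homotopy groups are $2$-localized, so that $\pi_n^KY=[\Sigma^nG/K_+,Y]$.

The orbits $G/K_+$ are compact generators of $\T$. The groups $\pi^K_n(G/H_+)$ are finitely generated $\Z_{(2)}$-modules and vanish for $n<0$, by the tom Dieck splitting \cite[V.11]{LMS} and Serre's finiteness theorem. An object $Y$ is \emph{$n$-connective} if $\pi_i^KY=0$ for all $K$ and all $i<n$. Equivalently, $Y$ can be built from cells $\Sigma^iG/K_+$ with $i\ge n$.

\subsection{Geometric fixed points}\label{geo}

For $H\le G$, let $\Phi^H\colon\T\to\Ho(\Sp_{(2)})$ be restriction to $H$ followed by geometric $H$-fixed points. Let $E\Fam_H$ be the universal $H$-space for the family of proper subgroups of $H$, and let $\widetilde E\Fam_H$ be the mapping cone of $(E\Fam_H)_+\to S^0$. Induction to $G$ gives a cofiber sequence
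\begin{equation}\label{sep}
(G\times_HE\Fam_H)_+\lra G/H_+\lra D_H:=G_+\wedge_H\widetilde E\Fam_H,
\end{equation}
whose first term has only cells of type $G/K$ with $K$ a proper subgroup of $H$. The fixed points of $\widetilde E\Fam_H$ are $S^0$ for $H$ and are contractible for proper subgroups. Hence
\begin{equation}\label{fix}
(D_H)^H\simeq(G/H)^H_+,\qquad (D_K)^H\simeq *\ \text{ if $K$ is not conjugate to $H$}.
\end{equation}
We need three standard properties of $\Phi^H$; see \cite[II.9]{LMS} and \cite[V.4]{MM02}.

\begin{enumerate}
\item[(i)] The functor $\Phi^H$ is exact and preserves coproducts, and $\Phi^H(A\wedge Z)\cong A^H\wedge Z$ naturally in the pointed $G$-CW complex $A$ and the ordinary spectrum $Z$. In particular, $\Phi^H$ preserves $n$-connectivity.
\item[(ii)] If $\pi_*^KY=0$ for all proper subgroups $K$ of $H$, then the map $\pi_*^HY\to\pi_*\Phi^HY$ is an isomorphism. This map sends $y$ to the restriction of $\Phi^Hy$ to the sphere indexed by $eH\in(G/H)^H$.
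\item[(iii)] The functor $Z\mapsto D_H\wedge Z$ is right adjoint to $\Phi^H$.
\end{enumerate}

For (iii), recall that geometric fixed points of $H$-spectra have the right adjoint $\widetilde E\Fam_H\wedge-$, and that $G_+\wedge_H-$ is right adjoint to restriction by the Wirthm\"uller isomorphism \cite[II.6]{LMS}.

\section{Categorical input}\label{cat}

\subsection{Outline}

In this section we deduce Theorem \ref{main} from the following result, which is proved in Sections \ref{em} and \ref{end}.

\begin{theo}\label{endo}
Let $F\colon\T\to\T$ be an exact functor with a right adjoint $U$. Suppose that there are isomorphisms $F(G/K_+)\cong G/K_+$, for $K\le G$, which are natural for $G$-maps between orbits. Then $F$ is an equivalence.
\end{theo}

To produce $F$ we construct left Quillen functors from $2$-local $G$-prespectra to both $\Sp^O_{G,(2)}$ and $\C$.

\subsection{The $2$-local model structure on $G$-prespectra}

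Let $\Pre_{G,(2)}$ be the left Bousfield localization of $\Pre_G$ at the set $S$ of self-maps of the objects $\Sigma^\infty_V(G/K_+\wedge S^1)$ induced by maps $S^1\to S^1$ of odd degree. These represent the odd multiples of the identity. So a fibrant object $Z$ is $S$-local if and only if odd integers act invertibly on $\pi_k(Z(V)^K)$ for all $V$, $K$ and $k\ge1$. Equivalently, the groups $\pi_*^KZ$ are $\Z_{(2)}$-modules. The $S$-local equivalences are therefore the maps inducing isomorphisms on all $\pi_*^K(-)\otimes\Z_{(2)}$.

\begin{lem}\label{local}
The category $\Pre_{G,(2)}$ is a $\GTop$-model category, and $\PP\colon\Pre_{G,(2)}\to\Sp^O_{G,(2)}$ is the left adjoint of a $\GTop$-Quillen equivalence.
\end{lem}

\begin{proof}
Only one case of the pushout-product axiom is not inherited from $\Pre_G$. Let $i$ be a cofibration of $G$-spaces with cofiber $A$, and let $j$ be a cofibration and $S$-local equivalence with cofiber $Q$. Their pushout-product is a cofibration with cofiber $A\wedge Q$. If $Z$ is $S$-local, then so is the cotensor $Z^A$, and hence $[A\wedge Q,Z]^*\cong[Q,Z^A]^*=0$. Thus the pushout-product is an $S$-local equivalence.

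The above description of the local equivalences applies equally to $\PP S$. So the localization of $\Sp^O_G$ at $\PP S$ is $\Sp^O_{G,(2)}$, and the second claim follows from Subsections \ref{modcat} and \ref{pre}.
\end{proof}

\subsection{A Quillen functor from $G$-prespectra}

\begin{prop}\label{functor}
Let $\C$ be a $G$-equivariant stable model category such that the morphism groups of $\Ho(\C)$ are $\Z_{(2)}$-modules, and let $X\in\C$ be cofibrant and fibrant. Then there is a $\GTop$-enriched Quillen adjunction
$$L\colon\Pre_{G,(2)}\rightleftarrows\C\colon R$$
with $L(\Sigma^\infty A)\cong A\wedge X$ naturally in the pointed $G$-space $A$.
\end{prop}

\begin{proof}
Put $X_0=X$, and inductively choose an acyclic fibration $X_{n+1}\to\Omega^\rho X_n$ with cofibrant source. Each $X_n$ is cofibrant and fibrant. Since $(S^\rho\wedge-,\Omega^\rho)$ is a Quillen equivalence, the adjoint maps $S^\rho\wedge X_{n+1}\to X_n$ are weak equivalences. Composing them gives transitive weak equivalences $S^{m\rho-n\rho}\wedge X_m\to X_n$ for $n\le m$.

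For an indexing space $V$, let $n$ be minimal with $V\subset n\rho$, and put
$$X(V)=S^{n\rho-V}\wedge X_n.$$
If $V\subset W$, and $m\ge n$ is minimal with $W\subset m\rho$, define
$$\tau_{V,W}\colon S^{W-V}\wedge X(W)\cong S^{m\rho-V}\wedge X_m\cong S^{n\rho-V}\wedge S^{m\rho-n\rho}\wedge X_m\lra X(V).$$
These maps are weak equivalences between cofibrant objects. They are unital and transitive, because the displayed isomorphisms come from orthogonal decompositions inside the universe. Hence
$$(RY)(V)=\Map(X(V),Y)$$
is a $G$-prespectrum, with adjoint structure maps $\Map(\tau_{V,W},Y)$. The functor $R$ has the enriched left adjoint $LZ=\int^VZ(V)\wedge X(V)$. As $(RY)(0)=\Map(X,Y)$, we have $L(\Sigma^\infty A)\cong A\wedge X$.

Since each $X(V)$ is cofibrant, $R$ takes fibrations to levelwise fibrations and acyclic fibrations to levelwise acyclic fibrations. Let $Y$ be fibrant. The maps $\Map(\tau_{V,W},Y)$ are then weak equivalences, so $RY$ is fibrant in $\Pre_G$. It is $S$-local because, for $k\ge1$,
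$$\pi_k\big((RY)(V)^K\big)\cong[\Sigma^kG/K_+\wedge X(V),Y]^{\Ho(\C)}$$
is a $\Z_{(2)}$-module. By Subsections \ref{modcat} and \ref{pre}, a levelwise fibration between $S$-local objects is a fibration in $\Pre_{G,(2)}$. So $R$ preserves acyclic fibrations and fibrations between fibrant objects, and is a right Quillen functor.
\end{proof}

\subsection{Reduction to Theorem \ref{endo}}\label{red}

Let $\C$ and $\Psi$ be as in Theorem \ref{main}. The morphism groups of $\Ho(\C)$ are $\Z_{(2)}$-modules because those of $\T$ are. Applying Proposition \ref{functor} to a cofibrant and fibrant model $X$ of $\Psi(\Sph)$, we obtain enriched left Quillen functors
$$\Sp^O_{G,(2)}\xleftarrow{\ \PP\ }\Pre_{G,(2)}\xrightarrow{\ L\ }\C.$$
The first is a Quillen equivalence by Lemma \ref{local}. The composite
$$F=\Psi^{-1}\circ\mathbf LL\circ(\mathbf L\PP)^{-1}\colon\T\lra\T$$
is exact and has a right adjoint. Moreover,
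$$F(G/K_+)\cong\Psi^{-1}(G/K_+\wedge X)\cong G/K_+$$
naturally in the orbit $G/K$. By Theorem \ref{endo}, $F$ is an equivalence. Hence so is $\mathbf LL$, and Theorem \ref{main} follows.

\section{Eilenberg--MacLane spectra and Steenrod squares}\label{em}

From now on $F$ and $U$ are as in Theorem \ref{endo}. We fix a subgroup $H\le G$ for this section. Cohomology has coefficients in $\FF_2$, and $\A$ is the Steenrod algebra.

\subsection{The right adjoint fixes certain Eilenberg--MacLane spectra}

The functor $U$ is exact, being adjoint to an exact functor \cite[5.3.6]{Nee01}. Adjunction and the hypothesis on $F$ give isomorphisms
\begin{equation}\label{pi}
\pi_*^K(UY)\cong\pi_*^K(Y),
\end{equation}
natural in $Y$ and in the orbit $G/K$. It follows that $U$ preserves coproducts and $n$-connectivity, and that it reflects isomorphisms.

Put $E=E_H=D_H\wedge H\FF_2$. By \ref{geo}(iii), there is a natural isomorphism
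\begin{equation}\label{rep}
[Y,E]^*\cong H^*(\Phi^HY).
\end{equation}
We let $a\in\A$ act on $E$ by $D_H\wedge a$. Then \eqref{rep} is an isomorphism of $\A$-modules.

Taking $Y=G/K_+$ shows that $\pi_*^KE$ is concentrated in degree zero, where it is the group of $\FF_2$-valued functions on $(G/K)^H$. We identify $(G/K)^H$ with the set of $G$-maps $b\colon G/H\to G/K$. By naturality,
\begin{equation}\label{eval}
z(b)=(z\circ b)(\id)\qquad\text{for }z\in\pi_0^KE.
\end{equation}

\begin{lem}\label{fixE}
An endomorphism of $E$ of degree zero is trivial if it acts trivially on $\pi_0^HE$. Furthermore, $UE\cong E$.
\end{lem}

\begin{proof}
Let $Y$ be either $E$ or $UE$. By \eqref{pi}, $\pi_*^HY$ is concentrated in degree zero, and $\pi_*^KY=0$ for proper subgroups $K$ of $H$, since $(G/K)^H$ is then empty. By \ref{geo}(ii), \eqref{rep} and the Hurewicz theorem, the map
$$[Y,E]\lra\Hom(\pi_0^HY,\FF_2),\qquad f\longmapsto\big(y\mapsto(f\circ y)(\id)\big)$$
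is bijective. For $Y=E$ this gives the first claim.

Let $\iota\colon\pi_0^K(UE)\to\pi_0^KE$ denote the isomorphisms \eqref{pi}. Choose $f\colon UE\to E$ with $(f\circ y)(\id)=\iota(y)(\id)$ for all $y\in\pi_0^H(UE)$. For any $K$, any $y\in\pi_0^K(UE)$ and any $b\colon G/H\to G/K$, equation \eqref{eval} and the naturality of $\iota$ give
$$(f\circ y)(b)=(f\circ y\circ b)(\id)=\iota(y\circ b)(\id)=\iota(y)(b).$$
So $f$ induces $\iota$ on every $\pi_0^K$. All other homotopy groups vanish, and thus $f$ is an isomorphism.
\end{proof}

\subsection{Smash powers of the Moore spectrum}

Let $M$ be the cone of $2\colon\Sph\to\Sph$. Put $M_n=M^{\wedge n}$, with $M_0=\Sph$. Then $G/H_+\wedge M_{n+1}$ is a cone of twice the identity of $G/H_+\wedge M_n$. Since $F$ is additive and exact, induction on $n$ gives
\begin{equation}\label{FM}
F(G/H_+\wedge M_n)\cong G/H_+\wedge M_n.
\end{equation}

\begin{lem}\label{moore}
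Let $n$ be a power of $2$. Then $\Sq^n\colon H^0(M_n)\to H^n(M_n)$ is injective, whereas every monomial $\Sq^{i_1}\cdots\Sq^{i_r}$ of degree $n$ with $r\ge2$ and all $i_j>0$ vanishes on $H^0(M_n)$.
\end{lem}

\begin{proof}
The cohomology of $M$ has a basis $x,\Sq^1x$ with $x$ of degree zero, and $H^*(M_n)=H^*(M)^{\otimes n}$. For $i_1+\dots+i_r=n$, the Cartan formula gives
$$\Sq^{i_1}\cdots\Sq^{i_r}(x^{\otimes n})=\frac{n!}{i_1!\cdots i_r!}\,(\Sq^1x)^{\otimes n}.$$
The coefficient is $1$ if $r=1$. Otherwise it is a multiple of $\binom n{i_1}$ with $0<i_1<n$, and so it is even.
\end{proof}

\subsection{The endomorphisms of $E$}

Recall that $\A=H^*(H\FF_2)$ is finite in each degree and is generated as a ring by the $\Sq^n$ with $n$ a power of $2$; see \cite{Ser53} and \cite[I.4]{SE62}. The next proposition is the main step of the paper.

\begin{prop}\label{key}
The map $U\colon[E,E]^*\to[UE,UE]^*$ is bijective.
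\end{prop}

\begin{proof}
Let $\E$ be the graded ring $[E,E]^*$. By \eqref{fix} and \eqref{rep},
$$\E\cong H^*\big((G/H)^H_+\wedge H\FF_2\big).$$
So $\E$ is finite in each degree, vanishes in negative degrees, and is generated by $\E^0$ as a left $\A$-module. After choosing an isomorphism $UE\cong E$, the map in question becomes a graded ring endomorphism $\varphi$ of $\E$. We show by induction on $n\ge0$ that $\varphi$ is injective, and hence bijective, on $\E^n$.

Let $\theta\in\E^n$ satisfy $U\theta=0$. For any $g\colon FY\to E$, the adjoint of $\theta\circ g$ factors through $U\theta$, so $\theta\circ g=0$. By \eqref{FM}, we obtain
\begin{equation}\label{kill}
\theta\circ g=0\qquad\text{for every }g\colon G/H_+\wedge M_n\to E.
\end{equation}
If $n=0$, this says that $\theta$ acts trivially on $\pi_0^HE$, and $\theta=0$ by Lemma \ref{fixE}.

Suppose that $n>0$, and let $\B\subset\E$ be the subring generated by the elements of degree less than $n$. By induction $\varphi(\B)=\B$. As $\B$ is finite in each degree, $\varphi$ is injective on $\B$. It therefore suffices to show that $\theta\in\B$. If $n$ is not a power of $2$, then $\B$ contains all of $\E^n$ and we are done. If $n$ is a power of $2$, write
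$$\theta=\Sq^n\lambda+\sum_ja_j\lambda_j,$$
where $\lambda,\lambda_j\in\E^0$ and each $a_j$ is a product of at least two squares of positive degree. The terms $a_j\lambda_j$ lie in $\B$. We claim that $\lambda=0$.

By \eqref{rep}, the $\A$-module $[G/H_+\wedge M_n,E]^*$ is a sum of copies of $H^*(M_n)$, indexed by $(G/H)^H$. So for every $g$ as in \eqref{kill}, Lemma \ref{moore} gives first $\Sq^n(\lambda\circ g)=\theta\circ g=0$ and then $\lambda\circ g=0$. Every map $G/H_+\to E$ extends to such a $g$, because the inclusion of the bottom cell $\Sph\to M_n$ is an isomorphism on $H^0$. Hence $\lambda$ acts trivially on $\pi_0^HE$, and $\lambda=0$ by Lemma \ref{fixE}.
\end{proof}

\section{Proof of the main theorem}\label{end}

\subsection{Maps from arbitrary objects}

\begin{prop}\label{all}
For all $H\le G$ and $Y\in\T$, the map
$$U\colon[Y,E_H]^*\lra[UY,UE_H]^*$$
is bijective.
\end{prop}

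\begin{proof}
Fix $H$, write $E=E_H$, and let $\Loc$ be the class of objects $Y$ for which the claim holds. It is a localizing subcategory, because $U$ is exact and preserves coproducts. We show in turn that it contains $E_K$, $D_K\wedge M$, $D_K$ and $G/K_+$ for every $K\le G$.

If $K$ is conjugate to $H$, then $E_K\cong E$, which lies in $\Loc$ by Proposition \ref{key}. Otherwise $[E_K,E]^*=0$ by \eqref{fix} and \eqref{rep}, and so $[UE_K,UE]^*=0$ by Lemma \ref{fixE}. Thus $E_K=D_K\wedge H\FF_2$ always lies in $\Loc$.

The homotopy groups of $M$ are finite $2$-groups. Hence each Postnikov section $\tau_{<n}M$ is built from finitely many shifts of $H\FF_2$, and $D_K\wedge\tau_{<n}M\in\Loc$. The fiber $N$ of $D_K\wedge M\to D_K\wedge\tau_{<n}M$ is $n$-connective, and so is $UN$. By \eqref{rep} and $UE\cong E$, both $[N,E]^i$ and $[UN,UE]^i$ vanish for $i<n$. So the claim holds for $D_K\wedge M$ in degrees less than $n$. As $n$ is arbitrary, $D_K\wedge M\in\Loc$.

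Twice the identity is zero on $E$ and on $UE$. The triangle $D_K\xrightarrow{2}D_K\to D_K\wedge M$ therefore gives short exact sequences
$$0\lra[D_K,E]^{i-1}\lra[D_K\wedge M,E]^i\lra[D_K,E]^i\lra0,$$
which $U$ maps to the corresponding short exact sequences for $[U(-),UE]^*$. Since $U$ is bijective on the middle terms, it is injective on the left terms and surjective on the right terms. This holds for every $i$, so $D_K\in\Loc$.

Finally, \eqref{sep} and induction on the order of $K$ show that $G/K_+\in\Loc$. The orbits generate $\T$, so $\Loc=\T$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{endo}}

Let $Y$ be an orbit, and let $Q$ be a cone of the unit $u\colon Y\to UFY$. For every $H$, the composite
$$[FY,E_H]^*\xrightarrow{\ U\ }[UFY,UE_H]^*\xrightarrow{\ u^*\ }[Y,UE_H]^*$$
is the adjunction isomorphism. The first map is bijective by Proposition \ref{all}, and hence so is $u^*$. Using Lemma \ref{fixE} and \eqref{rep}, we conclude that
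$$H^*(\Phi^HQ)\cong[Q,UE_H]^*=0\qquad\text{for all }H\le G.$$

On the other hand, $\pi_*^K(UFY)\cong\pi_*^KY$ by \eqref{pi}. So the groups $\pi_n^KQ$ are finitely generated $\Z_{(2)}$-modules and vanish for $n<0$. Suppose that $Q\ne0$. Choose $H$ minimal with $\pi_*^HQ\ne0$, and then $n$ minimal with $\pi_n^HQ\ne0$. By \ref{geo}(ii) and the Hurewicz theorem,
$$H^n(\Phi^HQ)\cong\Hom(\pi_n^HQ,\FF_2).$$
This group is non-zero by Nakayama's lemma, a contradiction.

Thus the unit is an isomorphism on orbits. Since $F$ and $U$ are exact and preserve coproducts, it is an isomorphism on all of $\T$. By the triangle identity, $U$ sends the counit to an isomorphism, and $U$ reflects isomorphisms. So $F$ and $U$ are inverse equivalences. This proves Theorem \ref{endo} and, by Subsection \ref{red}, Theorem \ref{main}. \qed

\begin{thebibliography}{MM02}

\bibitem[Ada60]{Ada60} J. F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. (2) \textbf{72} (1960), 20--104.

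\bibitem[Dug01]{Dug01} D. Dugger, \emph{Replacing model categories with simplicial ones}, Trans. Amer. Math. Soc. \textbf{353} (2001), 5003--5027.

\bibitem[Hir03]{Hir03} P. S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem[Hov99]{Hov99} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[LMS86]{LMS} L. G. Lewis, J. P. May and M. Steinberger, \emph{Equivariant stable homotopy theory}, with contributions by J. E. McClure, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[MM02]{MM02} M. A. Mandell and J. P. May, \emph{Equivariant orthogonal spectra and $S$-modules}, Mem. Amer. Math. Soc. \textbf{159} (2002), no. 755.

\bibitem[Nee01]{Nee01} A. Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. 148, Princeton Univ. Press, 2001.

\bibitem[Pat16]{Pat16} I. Patchkoria, \emph{Rigidity in equivariant stable homotopy theory}, Algebr. Geom. Topol. \textbf{16} (2016), 2159--2227; arXiv:1403.5191.

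\bibitem[PR20]{PR20} I. Patchkoria and C. Roitzheim, \emph{Rigidity and exotic models for $v_1$-local $G$-equivariant stable homotopy theory}, Math. Z. \textbf{295} (2020); arXiv:1705.03855.

\bibitem[Roi07]{Roi07} C. Roitzheim, \emph{Rigidity and exotic models for the $K$-local stable homotopy category}, Geom. Topol. \textbf{11} (2007), 1855--1886.

\bibitem[Sch01]{Sch01} S. Schwede, \emph{The stable homotopy category has a unique model at the prime $2$}, Adv. Math. \textbf{164} (2001), 24--40.

\bibitem[Sch07]{Sch07} S. Schwede, \emph{The stable homotopy category is rigid}, Ann. of Math. (2) \textbf{166} (2007), 837--863.

\bibitem[Sch10]{Sch10} S. Schwede, \emph{Algebraic versus topological triangulated categories}, in: Triangulated categories, London Math. Soc. Lecture Note Ser. 375, Cambridge Univ. Press, 2010; arXiv:0807.2592.

\bibitem[SS02]{SS02} S. Schwede and B. Shipley, \emph{A uniqueness theorem for stable homotopy theory}, Math. Z. \textbf{239} (2002), 803--828.

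\bibitem[Ser53]{Ser53} J.-P. Serre, \emph{Cohomologie modulo $2$ des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. \textbf{27} (1953), 198--232.

\bibitem[SE62]{SE62} N. E. Steenrod and D. B. A. Epstein, \emph{Cohomology operations}, Ann. of Math. Stud. 50, Princeton Univ. Press, 1962.

\end{thebibliography}

\end{document}
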